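\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ord}{\operatorname{ord}}

\title{Zygmund's inequality on the three-dimensional torus at mesoscopic scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u$ be a Laplace eigenfunction of frequency $\lambda$ on $\T^3$ whose spectrum consists of primitive lattice points, as it always does when $\lambda^2$ is squarefree. For every $\gamma<1$, we bound the $\ell^2$ norm of the Fourier coefficients of $|u|^2$ of frequency at most $\lambda^\gamma$, independently of $\lambda$. In particular, Zygmund's $L^2\to L^4$ inequality holds uniformly for spectra of diameter at most $\lambda^\gamma$. We also obtain a uniform bound for the frequencies whose primitive part has squared length divisible by a large prime not dividing $2\lambda^2$. The proofs are elementary. The case $\gamma=1$, conjectured by Bourgain, is not settled here.
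\end{abstract}

\maketitle

\section{Introduction}

Cooke \cite{Co71} and Zygmund \cite{Zy74} showed that Laplace eigenfunctions on $\T^2$ satisfy $\|u\|_4\le C\|u\|_2$, with a constant that does not depend on the eigenvalue. Bourgain \cite{Bo93} conjectured that on $\T^d$ the same is true of the $L^p$ norm for all $p<2d/(d-2)$. In the plane, Xie and Zhang \cite{XZ26} recently reached all $p<6$, and Zhang and Zhang \cite{ZZ26} deduced the full range from a form of Vojta's height inequality announced by OpenAI. Bounds without loss for large $p$ in higher dimensions were found by Pezzi \cite{Pe26}.

On $\T^3$, the conjecture predicts a uniform $L^4$ bound. The divisor bound gives this up to a factor $\lambda^\varepsilon$, where $\lambda$ is the frequency, and so does decoupling \cite{BD15}. Jing and Wu \cite{JW26} proved that any $N$ points on a sphere in $\R^3$ have additive energy $O_\varepsilon(N^{2+\varepsilon})$. These losses persist when the spectrum is confined to a cap of radius $\lambda^\gamma$, unless the cap is very small. For $\gamma<1/4$ and large $\lambda$, the lattice points in such a cap are coplanar by an argument of Jarn\'ik (see \cite{BR12}), and the two-dimensional proof applies.

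There is a parallel problem in one dimension. Cilleruelo and C\'ordoba \cite{CC92} asked whether the frequencies $n^2$ with $N\le n\le N+N^\gamma$ satisfy a uniform $L^2\to L^4$ inequality for every $\gamma<1$. Wang and Xiong \cite{WX26} have just answered this affirmatively. Logarithmic bounds for the first $N$ squares were obtained in the same paper and by Lewko \cite{Le26}.

In this paper, we solve the corresponding problem for primitive lattice points on spheres in $\R^3$, for all $\gamma<1$ and all radii. We do not prove Bourgain's conjecture at $p=4$. Corollary \ref{cor:reduction} describes the frequencies that remain out of reach.

\subsection{Eigenfunctions on the torus}
Let $\T^3=\R^3/\Z^3$, let $m$ be a positive integer, and put $\lambda=\sqrt m$. An eigenfunction of frequency $\lambda$ is a sum
\[
u(x)=\sum_{\xi\in\Z^3,\ |\xi|^2=m}f(\xi)e^{2\pi i\xi\cdot x},
\]
and its spectrum is the support of $f$. We write
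\[
\cP_m:=\{\xi\in\Z^3:\ |\xi|^2=m,\ \gcd(\xi)=1\},
\]
and we call $u$ \emph{primitive} if its spectrum lies in $\cP_m$. If $m$ is squarefree, every eigenfunction is primitive.

We denote the Fourier coefficients of $|u|^2$ by
\[
c_u(s):=\sum_{\xi}f(\xi)\overline{f(\xi-s)},\qquad s\in\Z^3.
\]
They vanish for $|s|>2\lambda$, and $\|u\|_4^4=\sum_s|c_u(s)|^2$. Throughout, $C$ denotes an absolute constant.

\subsection{Short frequencies}
Our first result controls the part of this sum with $|s|\le\lambda^\gamma$. No assumption is made on the location of the spectrum within $\cP_m$.

\begin{theorem}\label{thm:short}
Let $u$ be a primitive eigenfunction of frequency $\lambda$ on $\T^3$. If $1\le R\le\lambda/2$, then
\begin{equation}\label{eq:short}
\sum_{|s|\le R}|c_u(s)|^2\le 15\,\frac{\log(2\lambda)}{\log(\lambda/R)}\,\|u\|_2^4 .
\end{equation}
Moreover, for every $\lambda$ and every $0<\gamma<1$,
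\begin{equation}\label{eq:gamma}
\sum_{|s|\le\lambda^\gamma}|c_u(s)|^2\le\frac{C}{1-\gamma}\,\|u\|_2^4 .
\end{equation}
\end{theorem}

This gives Zygmund's inequality for caps. Let $\tau_\square(m)$ be the number of positive integers $g$ with $g^2\mid m$.

\begin{corollary}\label{cor:cap}
Let $0<\gamma<1$, and let $u$ be an eigenfunction of frequency $\lambda$ whose spectrum has diameter at most $\lambda^\gamma$. If $u$ is primitive, then
\[
\|u\|_4\le C(1-\gamma)^{-1/4}\|u\|_2 .
\]
For general $u$, the same holds with an additional factor $\tau_\square(m)^{1/2}$.
\end{corollary}

In physical space, Theorem \ref{thm:short} says that $|u|^2$ is bounded in $L^2$ once it is averaged over balls that are larger than the wavelength by any fixed power of $\lambda$.

\begin{corollary}\label{cor:mass}
Let $0<\gamma<1$ and suppose that $\delta:=\lambda^{-\gamma}\le1/2$. Then every primitive eigenfunction of frequency $\lambda$ satisfies
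\[
\int_{\T^3}\left(\frac1{|B(x,\delta)|}\int_{B(x,\delta)}|u|^2\right)^2dx\le\frac{C}{1-\gamma}\,\|u\|_2^4 .
\]
\end{corollary}

\subsection{Frequencies with a large prime factor}
Long frequencies can also be controlled, under an arithmetic condition. For $s\in\Z^3\setminus\{0\}$, let $s_0:=s/\gcd(s)$, and let $\Pi(s)$ be the set of primes that divide $|s_0|^2$ but not $2m$.

\begin{theorem}\label{thm:prime}
Every primitive eigenfunction $u$ of frequency $\lambda$ on $\T^3$ satisfies
\begin{equation}\label{eq:prime}
\sum_{s\ne0}\Biggl(\sum_{p\in\Pi(s)}(\log p)^2\Biggr)|c_u(s)|^2\le128\,\bigl(\log(2\lambda)\bigr)^2\|u\|_2^4 .
\end{equation}
Moreover, if the spectrum of $u$ lies in one residue class modulo an integer $q>1$ coprime to $2m$, then
\begin{equation}\label{eq:class}
\|u\|_4^4\le\left(3+\frac{6\log(2\lambda)}{\log q}\right)\|u\|_2^4 .
\end{equation}
\end{theorem}

Combining \eqref{eq:gamma} and \eqref{eq:prime} immediately gives the following.

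\begin{corollary}\label{cor:reduction}
Let $\lambda\ge2$ and $0<\varepsilon<1$. Let $\mathcal S_\varepsilon$ be the set of $s\in\Z^3$ with $|s|>\lambda^{1-\varepsilon}$ such that every prime in $\Pi(s)$ is smaller than $\lambda^\varepsilon$. Then every primitive eigenfunction of frequency $\lambda$ satisfies
\[
\sum_{s\notin\mathcal S_\varepsilon}|c_u(s)|^2\le C\varepsilon^{-2}\|u\|_2^4 .
\]
\end{corollary}

We do not know how to bound the sum over $\mathcal S_\varepsilon$ uniformly in $\lambda$.

\subsection{Overview of the proofs}
Both theorems follow from one weighted inequality for quadruples of lattice points that add up to zero, Proposition \ref{prop:main}. The reduction to nonnegative even coefficients is the antipodal symmetrization used by Foschi \cite{Fo15} on the Euclidean sphere and by Ronda \cite{Ro26} on quadrics over finite fields.

A zero-sum quadruple splits into two pairs in three ways. Each splitting puts the quadruple, up to signs, on a lattice circle. In Section \ref{sec:conv}, we show that at every odd prime the points of such a circle can be placed on an interval, in such a way that distances record divisibility properties of the chords. Two random points of an interval are at most half its length apart on average. This gives a lower bound for a logarithmic kernel on each circle. A bound of this kind underlies the theorem of Cilleruelo and C\'ordoba on lattice points in short arcs \cite{CC92}.

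We then add the three kernels attached to one quadruple, much as Foschi adds the three pairings in \cite{Fo15}. By the product formula, the sum is nonpositive, and it is very negative when two of the points are nearly antipodal. The two bounds are compatible only if such quadruples carry little weight.

The idea of playing a positive logarithmic gcd kernel against the different pairings of one additive relation is due to Wang and Xiong \cite{WX26}, who used it for the two pairings of a relation between four squares. The kernel on lattice circles, the inequality for three pairings, and the decomposition that proves Theorem \ref{thm:prime} are what we add to it.

\section{Preliminaries}

\subsection{Notation}
For a prime $p$, we write $\ord_p$ for the valuation on $\overline{\Q}_p$ with $\ord_p p=1$ and $\ord_p0=\infty$. We put $\ord_p^+:=\max(\ord_p,0)$ and $x_+:=\max(x,0)$. Functions on $\cP_m$ are extended by zero to $\Z^3$, and $\|f\|^2:=\sum_\xi|f(\xi)|^2$. For $f\ge0$, we define
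\[
\cD(f):=\sum_{\xi\ne\pm\eta}f(\xi)^2f(\eta)^2\le\|f\|^4 .
\]

\subsection{Two elementary lemmas}
The first lemma is the averaging argument behind Plotkin's bound for codes.

\begin{lemma}\label{lem:interval}
Let $\ell_1,\dots,\ell_n$ lie in an interval of length $d$, and let $w_1,\dots,w_n\ge0$. Then
\[
\sum_{i,k}w_iw_k\bigl(d-2|\ell_i-\ell_k|\bigr)\ge0 .
\]
\end{lemma}

\begin{proof}
Call the interval $I$. Then $d-2|\ell_i-\ell_k|=\int_I\operatorname{sgn}(\ell_i-\sigma)\operatorname{sgn}(\ell_k-\sigma)\,d\sigma$, so the sum is the integral of a square.
\end{proof}

The second lemma takes care of the prime $2$. We use that a sum of three squares has no nontrivial zero over $\Q_2$, and that every element of $1+8\Z_2$ is a square \cite[Chapters II and IV]{Se73}.

\begin{lemma}\label{lem:two}
Let $x,y,z\in\Z^3$ be nonzero and mutually orthogonal, with squared lengths $A_1,A_2,A_3$. Then
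\[
\ord_2\bigl((A_1+A_2)(A_2+A_3)(A_3+A_1)\bigr)\le\ord_2(A_1A_2A_3)+3 .
\]
\end{lemma}

\begin{proof}
Put $\alpha_i=\ord_2A_i$, and assume that $\alpha_1\le\alpha_2\le\alpha_3$. If $\alpha_1=\alpha_2$, then $\ord_2(A_1+A_2)\le\alpha_1+2$. Otherwise $-A_2/A_1=\theta^2$ for some $\theta\in\Q_2$, and $\theta x+y$ would be a nontrivial zero of the sum of three squares. The same applies to the other pairs.

Suppose that the $\alpha_i$ are not all equal. Then at most one pair of them coincides, and the left-hand side is at most $2\alpha_1+\alpha_2+2$. This suffices.

Suppose now that $\alpha_1=\alpha_2=\alpha_3$. Since $A_1A_2A_3=\det(x,y,z)^2$, this common value is even. An integer vector whose squared length is divisible by $4$ has even coordinates. After dividing $x,y,z$ by a common power of $2$, we may therefore assume that the $A_i$ are odd, so that each vector has one or three odd coordinates. If one of them had three, every integer vector orthogonal to it would have even squared length, which is not the case. Hence $A_i\equiv1\pmod4$ for all $i$, and the left-hand side equals $3$.
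\end{proof}

\section{Convolutions}\label{sec:conv}

\subsection{Circles and quadruples}
Let $f\ge0$ be an even function on $\cP_m$. For $t\in\Z^3$, we set
\[
\mathcal C_t:=\{\xi\in\cP_m:\ t-\xi\in\cP_m\},\qquad
w_t(\xi):=f(\xi)f(t-\xi),\qquad
r_f(t):=\sum_{\xi\in\mathcal C_t}w_t(\xi).
\]
Thus $r_f=f*f$. We have $r_f(0)=\|f\|^2$. If $|t|^2=4m$, then $r_f(t)=f(t/2)^2$, and if $|t|^2>4m$, then $r_f(t)=0$.

Suppose that $0<|t|^2<4m$. For $\xi\in\mathcal C_t$, the vector $v_\xi:=2\xi-t$ is orthogonal to $t$ and has squared length $4m-|t|^2$. With a pair $\xi,\eta\in\mathcal C_t$ we associate the zero-sum quadruple
\[
\boldsymbol\xi=(\xi_1,\xi_2,\xi_3,\xi_4):=(\xi,\ t-\xi,\ -\eta,\ \eta-t)
\]
and the vectors
\[
x:=\xi_1+\xi_2=t,\qquad
y:=\xi_1+\xi_3=\tfrac12(v_\xi-v_\eta),\qquad
z:=\xi_1+\xi_4=\tfrac12(v_\xi+v_\eta).
\]
These are mutually orthogonal and add up to $2\xi_1$. Consequently, the nonnegative rational numbers
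\[
a:=\frac{|x|^2}{4m},\qquad b:=\frac{|y|^2}{4m},\qquad c:=\frac{|z|^2}{4m}
\]
satisfy
\begin{equation}\label{eq:abc}
a+b+c=1 .
\end{equation}
Since $f$ is even, $w_t(\xi)w_t(\eta)$ equals $F(\boldsymbol\xi):=f(\xi_1)f(\xi_2)f(\xi_3)f(\xi_4)$.

Let $\cQ$ be the set of zero-sum quadruples in $\cP_m^4$ for which $x,y,z$ are all nonzero. The construction above is a bijection from the triples $(t,\xi,\eta)$ with $\eta\notin\{\xi,t-\xi\}$ onto $\cQ$. We call the remaining triples \emph{degenerate}. Their weights $w_t(\xi)w_t(\eta)$ add up to $2\cD(f)$. Therefore, for any set $T$ of vectors with $0<|t|^2<4m$,
\begin{equation}\label{eq:split}
\sum_{t\in T}r_f(t)^2\le2\cD(f)+\sum_{\boldsymbol\xi\in\cQ,\ x\in T}F(\boldsymbol\xi).
\end{equation}

\subsection{A lattice circle at an odd prime}
For an odd prime $p$, we define
\[
R_p(a):=\ord_p^+(1-a),\qquad X_p(b,c):=\min(\ord_p^+b,\ord_p^+c).
\]
By \eqref{eq:abc}, we have $0\le X_p(b,c)\le R_p(a)$. The next proposition is the only step of the main inequality that needs primitivity.

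\begin{proposition}\label{prop:line}
Let $0<|t|^2<4m$, and let $p$ be an odd prime. There is a function $\ell:\mathcal C_t\to\R$ such that, for all $\xi,\eta\in\mathcal C_t$,
\begin{equation}\label{eq:line}
R_p(a)-X_p(b,c)=|\ell(\xi)-\ell(\eta)| .
\end{equation}
\end{proposition}

\begin{proof}
Write $\ord=\ord_p$, $\mu=\ord m$ and $e=\ord(4m-|t|^2)$. If $e\le\mu$, then $R_p(a)=0$ and we take $\ell=0$. We may thus assume that $e>\mu$. Then $R_p(a)=e-\mu$ and $\ord|t|^2=\mu$.

The lattice $\Lambda:=t^\perp\cap\Z^3$ has Gram determinant $|t_0|^2$, where $t_0=t/\gcd(t)$. Put $k=\ord|t_0|^2$, so that $k\le\mu<e$. The reduction of $\Lambda$ modulo $p$ is a plane in $\F_p^3$, and a nondegenerate ternary form does not vanish identically on a plane. Hence $\Lambda\otimes\Z_p$ has an orthogonal basis in whose coordinates $(V,W)$ we have
\[
|v|^2=\omega(V+\theta W)(V-\theta W),\qquad
\omega\in\Z_p^\times,\quad\theta\in\overline{\Q}_p,\quad\ord\theta=k/2 .
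\]
Let $\alpha_\xi$ and $\beta_\xi$ be the values of $V+\theta W$ and $V-\theta W$ at $v_\xi$, and set $h(\xi):=\ord\alpha_\xi$. Then $\ord\beta_\xi=e-h(\xi)$.

By polarization, $2v_\xi\cdot v_\eta=\omega(\alpha_\xi\beta_\eta+\alpha_\eta\beta_\xi)$. The two terms on the right have valuations $e\pm(h(\xi)-h(\eta))$. It follows that
\[
\min\bigl(e,\ord(v_\xi\cdot v_\eta)\bigr)=e-|h(\xi)-h(\eta)| .
\]
On the other hand, $|z|^2+|y|^2=4m-|t|^2$ and $|z|^2-|y|^2=v_\xi\cdot v_\eta$. As $p$ is odd, the left-hand side of the last display equals $\min(\ord|y|^2,\ord|z|^2)$. Subtracting $\mu$ and taking positive parts, we obtain
\begin{equation}\label{eq:truncated}
R_p(a)-X_p(b,c)=\min\bigl(R_p(a),\,|h(\xi)-h(\eta)|\bigr).
\end{equation}

It remains to remove the truncation. Since $\alpha_\xi-\beta_\xi=2\theta W$ has valuation at least $k/2$, we have
\begin{equation}\label{eq:range}
k/2\le h(\xi)\le e-k/2 .
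\end{equation}
Indeed, if one of $\alpha_\xi,\beta_\xi$ had valuation below $k/2$, the other would have the same valuation, and then $e<k$.

\emph{Case $p\nmid t$.} Here $k=\mu$, so the interval in \eqref{eq:range} has length $R_p(a)$. We take $\ell=h$.

\emph{Case $p\mid t$.} Since $\xi$ is primitive, $v_\xi=2\xi-t$ is not divisible by $p$. Its coordinate $W$ must be a unit, for otherwise $V$ would be a unit and $e$ would be zero. Hence $\ord(\alpha_\xi-\beta_\xi)=k/2$, and $h(\xi)$ is one of the two endpoints in \eqref{eq:range}. These are at distance $e-k\ge R_p(a)$ from each other. We let $\ell(\xi)$ be $0$ at the lower endpoint and $R_p(a)$ at the upper one.

In both cases, \eqref{eq:line} follows from \eqref{eq:truncated}.
\end{proof}

\section{Symmetrization}\label{sec:sym}

Given $f:\cP_m\to\mathbb C$, let
\[
f_\sharp(\xi):=\left(\frac{|f(\xi)|^2+|f(-\xi)|^2}{2}\right)^{1/2}.
\]
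This function is nonnegative and even, and $\|f_\sharp\|=\|f\|=\|u\|_2$. We average the sum defining $c_u(s)$ with the one obtained from it by substituting $s-\xi$ for $\xi$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:sym}
\begin{split}
|c_u(s)|&\le\frac12\sum_\xi\Bigl(|f(\xi)||f(\xi-s)|+|f(-\xi)||f(s-\xi)|\Bigr)\\
&\le\sum_\xi f_\sharp(\xi)f_\sharp(s-\xi)=r_{f_\sharp}(s).
\end{split}
\end{equation}
This holds for each $s$ separately. It is therefore enough to prove our estimates with $r_f(s)$ in place of $|c_u(s)|$, for nonnegative even $f$.

\section{The main inequality}\label{sec:main}

For $\boldsymbol\xi\in\cQ$, we define
\begin{equation}\label{eq:D}
D(\boldsymbol\xi):=\log\frac{(1-a)(1-b)(1-c)}{8abc}
=\log\left(\frac18\left(\frac1a+\frac1b+\frac1c-1\right)\right).
\end{equation}
The two expressions agree by \eqref{eq:abc}. Since $1/a+1/b+1/c\ge9$, we have $D\ge0$.

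\begin{proposition}\label{prop:main}
Let $f\ge0$ be an even function on $\cP_m$. Let $q\ge1$ be an integer coprime to $2m$ that divides $|\xi\times\eta|^2$ for all $\xi,\eta$ in the support of $f$. Then
\begin{equation}\label{eq:main}
\sum_{\boldsymbol\xi\in\cQ}F(\boldsymbol\xi)\bigl(D(\boldsymbol\xi)+\log q\bigr)\le6\log(4m)\,\cD(f).
\end{equation}
\end{proposition}

The choice $q=1$ is always allowed. The proof uses the kernel
\[
\kappa(a;b,c):=\sum_{p\text{ odd}}\bigl(2X_p(b,c)-R_p(a)\bigr)\log p ,
\]
in which only finitely many terms are nonzero, and the integers $q_t:=\gcd(q,4m-|t|^2)$. We make two claims, which are proved in Sections \ref{sec:claim1} and \ref{sec:claim2}.

\subsection*{Claim 1}
For every $t$ with $0<|t|^2<4m$,
\begin{equation}\label{eq:claim1}
\sum_{\xi,\eta\in\mathcal C_t}w_t(\xi)w_t(\eta)\bigl(\kappa(a;b,c)-\log q_t\bigr)\ge0 .
\end{equation}
Moreover, $q_xq_yq_z=q$ for every $\boldsymbol\xi\in\cQ$ with $F(\boldsymbol\xi)\ne0$.

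\subsection*{Claim 2}
For every $\boldsymbol\xi\in\cQ$,
\begin{equation}\label{eq:claim2}
\kappa(a;b,c)+\kappa(b;c,a)+\kappa(c;a,b)\le-D(\boldsymbol\xi).
\end{equation}

\subsection{Averaging over the three pairings}
Since $X_p\le R_p$, and the numerator of $1-a$ is at most $4m$, we always have
\[
\kappa(a;b,c)-\log q_t\le\sum_{p\text{ odd}}R_p(a)\log p\le\log(4m).
\]
We sum \eqref{eq:claim1} over $t$ and use this bound for the degenerate triples, whose total weight is $2\cD(f)$. This gives
\[
\sum_{\boldsymbol\xi\in\cQ}F(\boldsymbol\xi)\bigl(\log q_x-\kappa(a;b,c)\bigr)\le2\log(4m)\,\cD(f).
\]
A cyclic permutation of $\xi_2,\xi_3,\xi_4$ preserves $\cQ$ and $F$, and it permutes $x,y,z$ cyclically. Adding the three resulting inequalities, we find that
\[
\sum_{\boldsymbol\xi\in\cQ}F(\boldsymbol\xi)\Bigl(\log(q_xq_yq_z)-\kappa(a;b,c)-\kappa(b;c,a)-\kappa(c;a,b)\Bigr)\le6\log(4m)\,\cD(f).
\]
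Inequality \eqref{eq:main} now follows from Claim 2 and the second part of Claim 1.

\subsection{Proof of Claim 1}\label{sec:claim1}
Let $p^j$ exactly divide $q$, with $j\ge1$. If $\xi,\eta$ lie in the support of $f$, then
\[
|\xi+\eta|^2\,|\xi-\eta|^2=4|\xi\times\eta|^2\equiv0\pmod{p^j},\qquad
|\xi+\eta|^2+|\xi-\eta|^2=4m .
\]
Since $p\nmid4m$, the number $|\xi+\eta|^2$ is congruent to $0$ or $4m$ modulo $p^j$.

Consider any zero-sum quadruple in the support of $f$, degenerate or not. Each of $a,b,c$ is congruent to $0$ or $1$ modulo $p^j$. Since $p$ is odd, \eqref{eq:abc} forces exactly one of them to be congruent to $1$. Thus $p^j$ divides exactly one of $q_x,q_y,q_z$, and the other two are coprime to $p$. This proves that $q_xq_yq_z=q$. It also shows that $b\equiv c\equiv0\pmod{p^j}$ whenever $p\mid q_x$.

Now fix $t$ and an arbitrary odd prime $p$, and put $j_t=\ord_pq_t$. By the previous paragraph, $X_p(b,c)\ge j_t$ for all $\xi,\eta$ in the support of $w_t$. This is trivial if $j_t=0$. By Proposition \ref{prop:line}, the values of $\ell$ on this support lie in an interval of length $d:=R_p(a)-j_t$, and
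\[
2X_p(b,c)-R_p(a)-j_t=d-2|\ell(\xi)-\ell(\eta)| .
\]
Lemma \ref{lem:interval} yields
\[
\sum_{\xi,\eta\in\mathcal C_t}w_t(\xi)w_t(\eta)\bigl(2X_p(b,c)-R_p(a)-j_t\bigr)\ge0 .
\]
We multiply by $\log p$ and sum over odd $p$ to obtain \eqref{eq:claim1}.

\subsection{Proof of Claim 2}\label{sec:claim2}
Fix an odd prime $p$. By \eqref{eq:abc}, one of $a,b,c$ has nonpositive valuation, say $a$. Then $X_p(a,b)=X_p(c,a)=0$, and so
\[
2\bigl(X_p(b,c)+X_p(c,a)+X_p(a,b)\bigr)\le\ord_p^+a+\ord_p^+b+\ord_p^+c .
\]
The rational numbers $a$ and $1-a$ have the same denominator. Hence
\[
\ord_p^+a-R_p(a)=\ord_pa-\ord_p(1-a),
\]
and likewise for $b$ and $c$. It follows that the coefficient of $\log p$ on the left-hand side of \eqref{eq:claim2} is at most $\ord_p\rho$, where
\[
\rho:=\frac{abc}{(1-a)(1-b)(1-c)}
=\frac{|x|^2|y|^2|z|^2}{(|y|^2+|z|^2)(|z|^2+|x|^2)(|x|^2+|y|^2)} .
\]
By Lemma \ref{lem:two}, we have $\ord_2\rho\ge-3$. The product formula then gives
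\[
\sum_{p\text{ odd}}(\ord_p\rho)\log p=\log\rho-(\ord_2\rho)\log2\le\log(8\rho)=-D(\boldsymbol\xi).
\]
This proves Claim 2, and with it Proposition \ref{prop:main}. \qed

\section{Proof of Theorem \ref{thm:short}}

\subsection{The explicit estimate}
By Section \ref{sec:sym}, we may work with $r_f$ for a nonnegative even $f$. Let $1\le R\le\lambda/2$. If $\boldsymbol\xi\in\cQ$ and $|x|\le R$, then $1/a\ge4m/R^2$ and $1/b+1/c>1$. By \eqref{eq:D},
\[
D(\boldsymbol\xi)\ge\log\frac{m}{2R^2}=2\log\frac\lambda R-\log2\ge\log\frac\lambda R .
\]
Since $D\ge0$ on the rest of $\cQ$, Proposition \ref{prop:main} with $q=1$ implies that
\[
\sum_{\boldsymbol\xi\in\cQ,\ |x|\le R}F(\boldsymbol\xi)\le\frac{12\log(2\lambda)}{\log(\lambda/R)}\,\|f\|^4 .
\]
Adding the term $t=0$ to \eqref{eq:split}, we conclude that
\[
\sum_{|t|\le R}r_f(t)^2\le\left(3+\frac{12\log(2\lambda)}{\log(\lambda/R)}\right)\|f\|^4 .
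\]
As $\log(\lambda/R)\le\log(2\lambda)$, this proves \eqref{eq:short}.

\subsection{The bound in terms of $\gamma$}
If $\lambda<2$, the spectrum has bounded size and \eqref{eq:gamma} is trivial. Let $\lambda\ge2$. If $\lambda^\gamma\le\lambda/2$, then \eqref{eq:short} with $R=\lambda^\gamma$ gives \eqref{eq:gamma} with $C=30$.

If $\lambda^\gamma>\lambda/2$, then $\log(2\lambda)\le(2\log2)/(1-\gamma)$. We cut the sphere into a bounded number of pieces of diameter at most $\lambda/2$, and we write $u=\sum_iu_i$ accordingly. The coefficients $c_{u_i}(s)$ vanish for $|s|>\lambda/2$. Hence \eqref{eq:short} gives $\|u_i\|_4^4\le C\log(2\lambda)\|u_i\|_2^4$. The triangle inequality now yields $\|u\|_4^4\le C(1-\gamma)^{-1}\|u\|_2^4$, which contains \eqref{eq:gamma}. \qed

\subsection{Proof of Corollary \ref{cor:cap}}
If the spectrum has diameter at most $\lambda^\gamma$, then $c_u(s)=0$ for $|s|>\lambda^\gamma$. For primitive $u$, the result is therefore \eqref{eq:gamma}.

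In general, we sort the frequencies by their greatest common divisor and write
\[
u(x)=\sum_{g^2\mid m}u_g(gx).
\]
Each $u_g$ is a primitive eigenfunction of frequency $\lambda/g$, and its spectrum has diameter at most $\lambda^\gamma/g\le(\lambda/g)^\gamma$. Since $\sum_g\|u_g\|_2^2=\|u\|_2^2$, the triangle and Cauchy--Schwarz inequalities complete the proof. \qed

\subsection{Proof of Corollary \ref{cor:mass}}
Let $N=\lfloor1/(2\delta)\rfloor$, so that $1/(4\delta)\le N\le1/(2\delta)$. Let $K$ be the product of the Fej\'er kernels of order $N$ in the three coordinates. Then $K\ge0$ everywhere, and $K\ge(4N/\pi^2)^3$ on $B(0,\delta)$. The average of $|u|^2$ over $B(x,\delta)$ is thus at most $C(K*|u|^2)(x)$.

The Fourier coefficients of $K$ lie in $[0,1]$ and vanish for $|s|>\sqrt3N$. Since $\sqrt3N\le\lambda^\gamma$, the result follows from Parseval's identity and \eqref{eq:gamma}. \qed

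\section{Proof of Theorem \ref{thm:prime}}

As before, we may assume that $f$ is nonnegative and even.

\subsection{Splitting along isotropic directions}
Let $p\le4m$ be a prime not dividing $2m$. Let $\nu\subset\F_p^3$ be an isotropic line, that is, a line through the origin on which $|\cdot|^2$ vanishes. We define $f_\nu$ to be the restriction of $f$ to those $\xi$ whose reduction modulo $p$ lies in $\nu^\perp$. This is again an even function.

The plane $\nu^\perp$ is degenerate, because it contains $\nu$. The Gram determinant of any two of its vectors therefore vanishes, which means that
\begin{equation}\label{eq:gram}
p\ \text{ divides }\ |\xi\times\eta|^2\quad\text{for all $\xi,\eta$ in the support of $f_\nu$}.
\end{equation}
We may thus apply Proposition \ref{prop:main} to $f_\nu$ with $q=p$. Using $D\ge0$, inequality \eqref{eq:split} and $p\le4m$, we obtain
\begin{equation}\label{eq:one}
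\sum_{0<|t|^2<4m}r_{f_\nu}(t)^2\le\left(2+\frac{6\log(4m)}{\log p}\right)\cD(f_\nu)\le\frac{8\log(4m)}{\log p}\,\cD(f_\nu).
\end{equation}

Now let $s\ne0$ satisfy $r_f(s)\ne0$, and let $p\in\Pi(s)$. We must have $|s|^2<4m$, since otherwise $s_0=s/2\in\cP_m$ and $\Pi(s)$ would be empty. In particular, $p\le4m$. The reduction of $s_0$ spans an isotropic line $\nu$. Every $\xi\in\mathcal C_s$ satisfies $2\xi\cdot s=|s|^2$, and hence
\[
2\xi\cdot s_0=\gcd(s)\,|s_0|^2\equiv0\pmod p .
\]
The whole circle $\mathcal C_s$ thus reduces into $\nu^\perp$, so that $r_f(s)=r_{f_\nu}(s)$. By \eqref{eq:one},
\begin{equation}\label{eq:sum}
\sum_{s\ne0}\sum_{p\in\Pi(s)}(\log p)^2\,r_f(s)^2\le8\log(4m)\sum_{p,\nu}\cD(f_\nu)\log p .
\end{equation}

\subsection{Counting the directions through a pair}
Fix $\xi\ne\pm\eta$ in $\cP_m$, so that $0<|\xi\times\eta|^2\le m^2$. By \eqref{eq:gram}, this pair contributes to $\cD(f_\nu)$ only if $p$ divides $|\xi\times\eta|^2$. For each such $p$, the line $\nu$ must lie in the plane $\xi^\perp\subset\F_p^3$. This plane is nondegenerate because $p\nmid m$, so it contains at most two isotropic lines. Consequently,
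\[
\sum_{p,\nu}\cD(f_\nu)\log p\le2\log(m^2)\,\cD(f)\le4\log(4m)\,\|f\|^4 .
\]
Substituting this into \eqref{eq:sum} and using $\log(4m)=2\log(2\lambda)$, we obtain \eqref{eq:prime}.

\subsection{Spectra in a residue class}
Suppose that the spectrum of $u$ lies in the class of $\xi_0$ modulo $q$. After symmetrization, $f$ is supported in the classes of $\pm\xi_0$. Thus $q^2$ divides $|\xi\times\eta|^2$ for all $\xi,\eta$ in the support of $f$. Proposition \ref{prop:main}, applied with the modulus $q^2$, gives
\[
\sum_{\boldsymbol\xi\in\cQ}F(\boldsymbol\xi)\le\frac{6\log(2\lambda)}{\log q}\,\|f\|^4 .
\]
The terms with $t=0$, the terms with $|t|^2=4m$ and the degenerate triples together contribute
\[
\|f\|^4+\sum_\xi f(\xi)^4+2\cD(f)\le3\|f\|^4
\]
to $\sum_tr_f(t)^2$. This proves \eqref{eq:class} and completes the proof of Theorem \ref{thm:prime}. \qed

\end{document}
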